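\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\BF}{BF}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgc}{sgc}
\DeclareMathOperator{\gy}{gy}

\title{On Uniquely Decipherable Renewal Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
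Renewal systems generated by finite uniquely decipherable lists, or codes, are examined using a noncommutative polynomial which determines the shift. Reutenauer's factorisation theorem is extended from maximal codes to all finite codes, and this is used to prove that a conjugacy class of sofic shifts contains only finitely many uniquely decipherable renewal systems. The flow equivalence version of Adler's problem is solved for codes: An irreducible shift of finite type is flow equivalent to such a system if and only if it is flow equivalent to a full shift. A corresponding result is given for shifts of almost finite type. Finally, it is shown that the Williams conjecture fails within this class, by a counterexample that can be checked by hand.
\end{abstract}

\section*{Preface}

A renewal system is obtained by freely concatenating the words of a finite list. Adler asked whether every irreducible shift of finite type (SFT) is conjugate to such a system, hoping that the shift equivalence problem would be easier for renewal systems \cite{GLS}. Johansen \cite{J12,J13} raised the corresponding question for flow equivalence and found it remarkably hard to produce SFT renewal systems outside the flow classes of the full shifts.

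The lists of greatest interest in coding are the uniquely decipherable ones. The classification results for such lists collected in \cite[Section 5.1]{J12} need extra hypotheses, under which the renewal system is just the edge shift of a loop graph. The purpose of this paper is to treat conjugacy, flow equivalence, and shift equivalence for arbitrary finite codes. Nothing is claimed about Adler's problem for lists that are not codes.

Section \ref{sec_background} fixes notation, and Section \ref{sec_core} describes a simple module, the core, attached to an irreducible sofic shift. Experts will find little that is new in these two sections.

Section \ref{sec_factor} proves that every finite code $C$ has a factorisation $1-C=PKQ$ in which $K$ determines the renewal system, while the degree of $K$ is bounded by a conjugacy invariant (Theorem \ref{thm_factor}).

Section \ref{sec_rigid} derives the main rigidity result: Up to renaming of letters, a sofic shift is conjugate to only finitely many uniquely decipherable renewal systems (Theorem \ref{thm_finite}).

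Section \ref{sec_flow} finds the range of the Bowen-Franks invariant over the uniquely decipherable renewal systems of finite type (Corollary \ref{cor_flow}) and extends the result to shifts of almost finite type.

Section \ref{sec_williams} constructs two codes whose renewal systems are shift equivalent mixing SFTs which are not conjugate (Theorem \ref{thm_williams}). Hence, the simplification that Adler hoped for does not occur even in this rigid class.

\section{Background}\label{sec_background}

Notation follows \cite{J12} and \cite{LM}. The language of a shift space $X$ is denoted $\BB(X)$, the empty word is $\epsilon$, and the alphabet $\Al$ is always the set of letters that occur in $X$.

\subsection{Codes and loop graphs}

Let $C$ be a finite non-empty set of non-empty words. The \emph{renewal system} $\X(C)$ is the shift whose language consists of the factors of $C^*$. It is presented by the \emph{loop graph} of $C$, which has one loop for each word, all attached to a central vertex. The list $C$ is a \emph{code} if each word of $C^*$ has only one factorisation over $C$. A shift is a \emph{uniquely decipherable renewal system} if it equals $\X(C)$ for some finite code $C$.

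By a result of B\'eal and Perrin (see \cite[Section 5.1]{J12}), the covering map of the loop graph of a code is a conjugacy precisely when the code is cyclic. In that case, $\X(C)$ is flow equivalent to a full shift, and its conjugacy class is determined by the lengths of the words. The conjugacy problem for renewal systems was studied further by Restivo \cite{Res} and by Hong and Shin \cite{HS}, who proved that a code generating an SFT is cyclic if it is a minimal generating list. The following example shows that these results do not reach all codes.

\begin{example}\label{ex_bab}
The code $C=\{b,aa,aaab\}$ generates the SFT in which $bab$ is forbidden. This shift has two fixed points and no orbit of length $2$, so it is not conjugate to the edge shift of any loop graph.
\end{example}

A set of words is identified with the sum of its elements in the ring $\Q\langle\!\langle\Al\rangle\!\rangle$ of noncommutative power series. The constant term of a series $f$ is denoted $f_\epsilon$. Let $\RR=\Q\langle\Al\rangle$ be the subring of polynomials, and let $T=\sum_{a\in\Al}a$. For $f\in\RR$, write $f(\bt)$ for the result of replacing each letter $a$ by a commuting variable $t_a$, and $f(t)$ for the result of replacing every letter by $t$. A list $C$ is a code if and only if all coefficients of $(1-C)^{-1}$ are $0$ or $1$. The polynomial $1-C(t)$ has exactly one positive root, and this root is simple.

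\subsection{Unambiguous presentations}

In the following, an \emph{unambiguous presentation} of $X$ is a finite irreducible labelled graph presenting $X$ in which a path is determined by its source, range, and label. The right Fischer cover and the loop graph of a code are examples.

Let $M(w)$ be the matrix counting the paths labelled $w$ in such a graph, and extend $M$ linearly to $\RR$. Each $M(w)$ is a zero-one matrix, and $M(T)$ is the adjacency matrix. The covering map is finite-to-one, so the Perron eigenvalue $\lambda$ of $M(T)$ satisfies $\log\lambda=h(X)$, and the Parry measure is mapped to the unique measure $\mu$ of maximal entropy on $X$ (see \cite[Sections 8.1 and 13.3]{LM}). Thus,
\begin{equation}\label{eq_parry}
\lambda^{|w|}\mu(w)=l\,M(w)\,r,
\end{equation}
where $l$ and $r$ are left and right Perron eigenvectors with $lr=1$. For a code $C$ generating $X$, the positive root of $1-C(t)$ is $1/\lambda$.

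\subsection{Dimension modules}

Let $T$ be an endomorphism of a free abelian group $\Lambda$ of finite rank. The \emph{dimension module} $G(\Lambda)$ is the direct limit of $\Lambda$ under $T$. It is a torsion-free group and a $\Z[t^{\pm1}]$-module in which $t$ acts as the inverse of $T$. For an $n\times n$ matrix $A$ acting on row vectors,
\[
G(A)=\Z[t^{\pm1}]^n/\Z[t^{\pm1}]^n(\Id-tA),\qquad \BF(A)=G(A)/(1-t)G(A).
\]
The loop graph of $C$ has dimension module $\Z[t^{\pm1}]/(1-C(t))$. Two primitive matrices are shift equivalent if and only if their dimension modules are isomorphic \cite[Sections 7.3 and 7.5]{LM}.

\begin{thm}[Franks \cite{Fr}]\label{thm_franks}
Infinite irreducible edge shifts $\X_A$ and $\X_B$ are flow equivalent if and only if $\BF(A)\simeq\BF(B)$ and $\det(\Id-A)=\det(\Id-B)$.
\end{thm}

\section{The core of a sofic shift}\label{sec_core}

The aim of this section is to isolate the linear algebra shared by all unambiguous presentations of a shift. The construction is a version of Nasu's core matrix \cite{Nasu} (see also \cite{TW}) that keeps track of the individual letters.

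An unambiguous presentation with $n$ vertices makes $\Q^n$ a right $\RR$-module. Since $\lambda$ is a simple eigenvalue of $M(T)$, it is an eigenvalue of $T$ on exactly one factor of any composition series.

\begin{definition}
This simple module is the \emph{core} of $X$. The action of $\RR$ on it is denoted $\rho$, and $p_X(t)=\det(\Id-t\rho(T))$ is the \emph{core polynomial}.
\end{definition}

\begin{lem}\label{lem_core}
Let $X$ be an irreducible sofic shift, and let $w$ be a non-empty word.
\begin{enumerate}
\item Up to isomorphism, the core does not depend on the presentation. In particular, $p_X$ divides $\det(\Id-tM(T))$ for every unambiguous presentation.
\item $\rho(w)\neq0$ if and only if $w\in\BB(X)$.
\item $\tr\rho(w)$ is an integer whose absolute value is at most the dimension of the core. It is $0$ if $w^\infty\notin X$. If $X$ is an SFT and $w^\infty\in X$, then it is $1$.
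\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu$ be the linear extension of $w\mapsto\lambda^{|w|}\mu(w)$ to $\RR$. Choose a real polynomial $\chi$ such that $\chi(M(T))$ is the Perron projection $rl$. Then $\chi(T)$ acts as $0$ on every composition factor except the core, so Equation \ref{eq_parry} gives
\begin{equation}\label{eq_nu}
\nu(f)=\tr\bigl(\rho(f)\chi(\rho(T))\bigr).
\end{equation}
The set $\{f\in\RR\mid \nu(ufv)=0\text{ for all words }u,v\}$ is therefore a proper two-sided ideal containing $\ker\rho$. The algebra $\rho(\RR)$ is simple, so this ideal is $\ker\rho$. Hence, $\ker\rho$ depends only on $X$. A finite-dimensional simple algebra has only one simple module, and this proves (1).

If $w\notin\BB(X)$, then $M(w)=0$. If $w\in\BB(X)$, then $\nu(w)>0$, so $\rho(w)\neq0$ by Equation \ref{eq_nu}. This proves (2).

The matrix $M(w)$ has finitely many distinct powers, so its non-zero eigenvalues are roots of unity, and it is nilpotent when $w^\infty\notin X$. Since $\tr\rho(w)$ is rational, this gives the first two statements of (3). If $X$ is an SFT, then the covering map of the Fischer cover is injective. For $w^\infty\in X$, all positive powers of $M(w)$ then have trace $1$ in this presentation, so $1$ is the only non-zero eigenvalue, and it is simple. By (2), $\rho(w)$ is not nilpotent, so it has trace $1$.
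\end{proof}

\section{Factorisation of finite codes}\label{sec_factor}

Reutenauer \cite{Reu} proved that a finite maximal code, i.e.\ one generating the full shift, satisfies $1-C=P(1-T)Q$ for integer polynomials $P$ and $Q$. B\'eal and Perrin \cite{BP} obtained a divisibility theorem in commuting variables for codes that are complete in a sofic shift. The goal of this section is a noncommutative factorisation of every finite code, with control over the degree of the middle factor. Like Reutenauer's proof, the argument rests on Cohn's theory of free algebras.

\begin{thm}[{Cohn \cite[Chapter 2]{Cohn}}]\label{thm_cohn}
Every left ideal of $\RR$ is a free left $\RR$-module.
\end{thm}

For a series $f$ and a letter $a$, define $\partial_af$ by $f=f_\epsilon+\sum_a a\,\partial_af$. Letting $a$ act as $\partial_a$ makes the space of series a right $\RR$-module. In this section, the words \emph{module} and \emph{action} refer to this structure unless a left module is specified. Note that
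\begin{equation}\label{eq_leibniz}
\partial_a(fg)=(\partial_af)g+f_\epsilon\,\partial_ag .
\end{equation}
For a polynomial $K$ with $K_\epsilon=1$, it follows that
\begin{equation}\label{eq_VK}
\partial_a(gK^{-1})=(\partial_ag-g_\epsilon\,\partial_aK)K^{-1}.
\end{equation}
Let $V_K$ be the module of polynomials of degree less than $\deg K$ on which $a$ acts by $g\mapsto\partial_ag-g_\epsilon\partial_aK$. A module is said to be \emph{nilpotent} if all sufficiently long words act as $0$.

\begin{thm}\label{thm_factor}
Let $C$ be a finite code, and let $X=\X(C)$. There exist $P,K,Q\in\Z\langle\Al\rangle$ with constant terms $1$ such that $1-C=PKQ$ and
\begin{enumerate}
\item the core of $X$ is a submodule of $V_K$ with nilpotent quotient,
\item $K(\bt)=\det\bigl(\Id-\sum_at_a\rho(a)\bigr)$, and
\item $\deg K=\deg p_X$.
\end{enumerate}
\end{thm}

\noindent
By (1) and Lemma \ref{lem_core}(2), the polynomial $K$ determines $X$.

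\begin{proof}
Map each vertex of the loop graph to the sum of the labels of all paths from that vertex to the centre. This defines a homomorphism from $\Q^n$ onto a module $N\subseteq\RR(1-C)^{-1}$ containing $(1-C)^{-1}$. The constant terms of the images of $(1-C)^{-1}$ under the powers of $T$ have generating function $1/(1-C(t))$, which has a pole at $1/\lambda$. Hence, $\lambda$ is an eigenvalue of $T$ on $N$, and there are submodules $N_2\subseteq N_1\subseteq N$ such that $N_1/N_2$ is the core.

Consider the left $\RR$-modules $J_i=\RR+\RR N_i\subseteq\RR(1-C)^{-1}$. By Equation \ref{eq_leibniz}, $J_i$ is stable under every $\partial_a$, and each element of $J_i$ is sent into $N_i$ by all sufficiently long words. Since $J_i$ is isomorphic to a left ideal, it is a free left module by Theorem \ref{thm_cohn}. Its rank is the dimension of $J_i/\sum_aaJ_i$, and the identity $f=f_\epsilon+\sum_aa\,\partial_af$ shows that this quotient is spanned by the class of $1$. Thus, $J_i$ has a single generator. Since $1\in J_i$, the generator can be taken to be $g_i^{-1}$ for a polynomial $g_i$ with constant term $1$. The inclusions
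\[
\RR g_2^{-1}\subseteq\RR g_1^{-1}\subseteq\RR(1-C)^{-1}
\]
give $K,Q\in\RR$ with $g_1=g_2K$ and $1-C=g_1Q$. Put $P=g_2$.

The three factors have constant term $1$, so each has a positive integer multiple which is an integer polynomial with coprime coefficients. The free algebra over $\Z/q\Z$ has no zero divisors when $q$ is prime, so the product of these multiples also has coprime coefficients. Hence, the three multipliers are $1$, and $P,K,Q\in\Z\langle\Al\rangle$.

Right multiplication by $g_2$ maps $J_1$ onto $\RR K^{-1}$ and $J_2$ onto $\RR$. By Equation \ref{eq_leibniz}, it induces an isomorphism of modules $J_1/J_2\to\RR K^{-1}/\RR$. The natural map $N_1/N_2\to J_1/J_2$ is non-zero, since otherwise the core would be nilpotent. It is therefore injective. Let $W$ be the resulting copy of the core in $\RR K^{-1}/\RR$, and note that each element of $\RR K^{-1}/\RR$ is sent into $W$ by all sufficiently long words.

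By Equation \ref{eq_VK}, the map $g\mapsto gK^{-1}$ embeds $V_K$ in $\RR K^{-1}/\RR$, and each element is also sent into $V_K$ by all sufficiently long words. Since $W$ is simple and not nilpotent, it is spanned by its images under the words of any given length. Hence, $W\subseteq V_K$, and $V_K/W$ is nilpotent. This proves (1).

The determinant in (2) can now be computed on $V_K$. The operator $D=\sum_at_a\partial_a$ is nilpotent on the polynomials of bounded degree, and $\sum_at_aa$ acts on $V_K$ by $g\mapsto Dg-g_\epsilon DK$. This is a rank one perturbation of $D$, so the determinant is
\[
1+\bigl((\Id-D)^{-1}DK\bigr)_\epsilon=1+\sum_{j\geq1}(D^jK)_\epsilon=K(\bt).
\]

In particular, $K(t)=p_X(t)$. The homogeneous parts of highest degree in $P$, $K$, and $Q$ have as their product minus the sum of the longest words of $C$. This product does not vanish when every letter is replaced by $t$, so neither does the highest part of $K$. Hence, $\deg K=\deg K(t)$, which proves (3).
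\end{proof}

\begin{example}
The core of a full shift has dimension $1$, so $K=1-T$ for a maximal code, and Reutenauer's factorisation is recovered. For the code from Example \ref{ex_bab}, the factorisation is $1-C=(1+a)(1-a-b+ab-aab)$.
\end{example}

\section{Rigidity under conjugacy}\label{sec_rigid}

Entropy alone shows that not every irreducible SFT is conjugate to a uniquely decipherable renewal system, since $\lambda$ can have no other positive algebraic conjugate. The degree bound in Theorem \ref{thm_factor} gives restrictions of a different kind, and these are examined in this section. The following identity is a consequence of Theorem \ref{thm_factor}(2):
\begin{equation}\label{eq_log}
K(\bt)=\exp\Bigl(-\sum_{w\neq\epsilon}\frac{\tr\rho(w)}{|w|}\,w(\bt)\Bigr).
\end{equation}

\begin{lem}\label{lem_letters}
Let $X=\X(C)$ for a finite code $C$, and let $d=\deg p_X$. Every letter of $X$ occurs in a periodic point of period at most $d$.
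\end{lem}

\begin{proof}
Assume that the letter $a$ does not. By Lemma \ref{lem_core}(3) and Equation \ref{eq_log}, no term of degree at most $d$ in $K(\bt)$ involves $t_a$. Since $\deg K=d$, the polynomial $K(\bt)$ is independent of $t_a$. Put $t_a=0$ and $t_b=1/\lambda$ for $b\neq a$. Then $K(\bt)=p_X(1/\lambda)=0$, so $C(\bt)=1$. But $a$ occurs in a word of $C$, so $C(\bt)<C(1/\lambda)=1$.
\end{proof}

\begin{thm}\label{thm_finite}
Up to renaming of letters, only finitely many uniquely decipherable renewal systems are conjugate to a given sofic shift, and only finitely many uniquely decipherable renewal systems of finite type have a given zeta function.
\end{thm}

\begin{proof}
Let $X=\X(C)$ for a finite code $C$, and let $A$ be the adjacency matrix of its right Fischer cover. Let $\delta=\deg\det(\Id-tA)$, and let $k$ be the number of points of $X$ with period at most $\delta$. The Fischer cover is canonical \cite{Kr}, so $\delta$ and $k$ are conjugacy invariants. If $X$ is an SFT, then they are determined by the zeta function. Hence, it is sufficient to prove that there are finitely many $X$ for given $\delta$ and $k$.

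By Lemma \ref{lem_core}(1), $\deg p_X\leq\delta$, so $|\Al|\leq k$ by Lemma \ref{lem_letters}. Fix $\Al$. By Theorem \ref{thm_factor}, the dimension of the core is at most $m=1+k+\cdots+k^{\delta-1}$.

Consider two simple modules of dimension at most $m$. The image of $\RR$ acting on their direct sum has dimension at most $2m^2$, so it is spanned by the words of length less than $2m^2$. If these words have the same traces on the two modules, then so does every element of $\RR$, and the modules are isomorphic. For cores, these traces are integers between $-m$ and $m$. Hence, there are finitely many possible cores, and the core determines $X$ by Lemma \ref{lem_core}(2).
\end{proof}

\begin{cor}
If a uniquely decipherable renewal system is conjugate to a full shift, then it is equal to the full shift over its alphabet.
\end{cor}

\begin{proof}
Here $\delta=1$, so the core has dimension $1$. Every letter acts as a non-zero scalar, so every word is allowed.
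\end{proof}

The same ideas give a concrete obstruction in terms of periodic points.

\begin{prop}\label{prop_orbits}
Let $X$ be a uniquely decipherable renewal system of finite type with $k$ fixed points, and assume that $1/\zeta_X$ has degree $d\geq2$. Then $X$ has at least $\binom k2$ periodic orbits with lengths in $\{2,\ldots,d\}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem_core}(3) and Equation \ref{eq_log}, $K(\bt)=\prod_w(1-w(\bt))$, where $w$ runs through one primitive word for each periodic orbit. In particular, $p_X=1/\zeta_X$ and $\deg K=d$. Let $a^\infty$ and $b^\infty$ be distinct fixed points, and assume that no other orbit of length at most $d$ uses only the letters $a$ and $b$. When all other variables are set to $0$, $K(\bt)$ agrees with $(1-t_a)(1-t_b)$ up to degree $d$, so the two are equal. Hence, $(1-t)^2$ divides $1-C_0(t)$ for $C_0=C\cap\{a,b\}^*$. This is impossible, so each pair of fixed points contributes an orbit of its own.
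\end{proof}

\section{Flow classification}\label{sec_flow}

An irreducible sofic shift is of \emph{almost finite type} (AFT) if its right Fischer cover is left-closing. Every irreducible SFT is AFT. In this section, it is first proved that the Fischer cover of a uniquely decipherable AFT renewal system is flow equivalent to a full shift, and then a converse is given.

\subsection{The range of the Bowen-Franks invariant}

The use of quotients of pure subgroups below goes back to Kitchens, Marcus, and Trow \cite{KMT} for SFTs and to Trow and Williams \cite{TW} for sofic shifts.

\begin{lem}\label{lem_lattice}
Let $X$ be AFT, and let $A$ be the adjacency matrix of its right Fischer cover $F$. If $\Lambda\neq0$ is a finitely generated subgroup of the core which is stable under every letter, then $G(\Lambda)\simeq G(A)$.
\end{lem}

\begin{proof}
Choose a vertex $q_0\in F^0$ and a word $m$ labelling a circuit at $q_0$ such that every path labelled $m$ ends at $q_0$. Then $M(m)$ is an idempotent of rank one, and so is $\rho(m)$ by Lemma \ref{lem_core}(2). Let $e$ generate $\Lambda\rho(m)$. For $q\in F^0$, define $e_q=e\rho(u)$, where $u$ labels a path from $q_0$ to $q$. This is independent of $u$, since $e=e\rho(m)$ and $M(mu)$ depends only on $q$. Similarly, $e\rho(u)=0$ if no path from $q_0$ is labelled $u$. Hence, $q\mapsto e_q$ defines a module homomorphism $\eta$ from $\Q^{F^0}$ onto the core, with $\eta(\Z^{F^0})\subseteq\Lambda$.

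Since $F$ is left-closing, there exists $\ell$ such that two paths with the same label and range can differ only in their first $\ell$ edges. Let $u$ be a word of length $\ell$, let $q$ be the range of a path labelled $u$, and let $w$ label a path from $q$ to $q_0$. Every path labelled $uwm$ ends at $q_0$, so it visits $q$ after $\ell$ steps. For $v\in\Q^{F^0}$, it follows that
\[
\eta(v)\rho(uwm)=(vM(u))_q\,e .
\]
If $\eta(v)\in\Lambda$, then the left-hand side belongs to $\Z e$, so $vM(u)$ is an integer vector. If $\eta(v)=0$, then $vM(u)=0$. Summing over $u$ shows that $T^\ell$ annihilates both the kernel and the cokernel of $\eta\colon\Z^{F^0}\to\Lambda$, so $\eta$ induces an isomorphism of direct limits.
\end{proof}

\begin{thm}\label{thm_flow}
Let $C$ be a finite code with at least two words such that $\X(C)$ is AFT. Let $A$ be the adjacency matrix of the right Fischer cover, and let $p(t)=\det(\Id-tA)$. Then $G(A)\simeq\Z[t^{\pm1}]/(p)$, and $\X_A$ is flow equivalent to the full $n$-shift for $n=1-p(1)\geq2$. Furthermore, $n-1$ divides $|C|-1$.
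\end{thm}

\begin{proof}
Note first that an ideal $I$ of $\Z[t^{\pm1}]$ with torsion-free quotient is principal. Indeed, $I=\Q I\cap\Z[t^{\pm1}]$, so this follows from Gauss' lemma.

Let $\Q^k$ be the module of the loop graph, and choose submodules $N_2\subseteq N_1$ such that $N_1/N_2$ is the core. Put $\Lambda_i=N_i\cap\Z^k$. Direct limits are exact, so $G(\Lambda_1)$ is a submodule of $\Z[t^{\pm1}]/(1-C(t))$ with torsion-free quotient. By the first observation, it is cyclic. Its quotient $G(\Lambda_1/\Lambda_2)$ is $G(A)$ by Lemma \ref{lem_lattice}. Thus, $G(A)$ is cyclic and torsion-free, so its annihilator is generated by a polynomial with coprime coefficients. A comparison of characteristic polynomials shows that this generator can be taken to be $p$.

Since $1-C(t)$ annihilates $G(A)$, there exists $f\in\Z[t]$ with $1-C(t)=p(t)f(t)$ and $f(0)=1$. The only positive root of $1-C(t)$ is simple and is a root of $p$, so $f$ has no positive root. Hence, $f(1)\geq1$, and
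\[
\det(\Id-A)=p(1)=\frac{1-|C|}{f(1)}<0,\qquad \BF(A)\simeq\Z/p(1)\Z .
\]
The result follows from Theorem \ref{thm_franks}.
\end{proof}

\noindent
A full shift is generated by its alphabet, and a single word generates a single periodic orbit, so this has the following consequence.

\begin{cor}\label{cor_flow}
An irreducible SFT is flow equivalent to a uniquely decipherable renewal system if and only if it is flow equivalent to a full shift. Two mixing uniquely decipherable renewal systems of finite type are shift equivalent if and only if they have the same zeta function.
\end{cor}

\noindent
In particular, none of the renewal systems with positive determinants or non-cyclic Bowen-Franks groups constructed in \cite{J12,J13} is flow equivalent to one generated by a code.

\begin{example}\label{ex_triangle}
Let $A$ be the adjacency matrix of a circuit of length $3$ with an extra loop at each vertex. Then $G(A)$ is cyclic, $2$ is the only positive eigenvalue, and $\X_A$ is flow equivalent to the full $2$-shift. However, $\det(\Id-tA)=(1-t)^3-t^3$ has degree $3$, there are three fixed points, and there is only one orbit of length $2$ or $3$. By Proposition \ref{prop_orbits}, $\X_A$ is not conjugate to a uniquely decipherable renewal system.
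\end{example}

\subsection{Realising shifts of almost finite type}

Let $Y$ be AFT, and let $\pi\colon\X_F\to Y$ be the covering map of the right Fischer cover. The points of $\X_F$ which share their image with another point form a proper subshift, called the \emph{multiplicity set}. Two factor maps are \emph{flow equivalent} if their suspensions are intertwined by flow equivalences of the domains and of the ranges. The \emph{multiplicity type} of $Y$ is the flow class of the factor map obtained by restricting $\pi$ to the multiplicity set. Both this type and the flow class of $\X_F$ are flow invariants of $Y$ \cite[Section 3]{BCE}.

\begin{thm}[{Boyle, Carlsen, and Eilers \cite[Theorem 4.2]{BCE}}]\label{thm_extension}
Let $X$ and $X'$ be flow equivalent irreducible SFTs. Every flow equivalence between proper subshifts of $X$ and $X'$ extends to a flow equivalence between $X$ and $X'$.
\end{thm}

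The next result shows that, for each multiplicity type, the necessary condition from Theorem \ref{thm_flow} is sufficient for all but finitely many $n$. The encoding of vertices by powers of $2$ is a classical device (cf.\ \cite{Pin}).

\begin{thm}\label{thm_aft}
For each multiplicity type there exists $n_0$ with the following property: If $Y$ is an AFT shift of this type whose Fischer cover is flow equivalent to the full $n$-shift for some $n\geq n_0$, then $Y$ is flow equivalent to $\X(C)$ for a code $C$ with $n$ words.
\end{thm}

\begin{proof}
If the multiplicity set is empty, then $Y$ is an SFT, and there is nothing to prove. Otherwise, fix an AFT shift $Y_0$ of the given type. Let its right Fischer cover $F$ have vertices $1,\ldots,k$, where $k\geq2$, and let $n_0$ be the number of edges. Introduce a new letter $0$, and let $N=2^k$. Let $C$ consist of $n-n_0$ further new letters and the word
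\[
0^{N-2^i}\,a\,0^{2^j}
\]
for each edge labelled $a$ from $i$ to $j$.

Each word of $C$ has exactly one non-zero letter. Call a pair of consecutive words in a concatenation a \emph{break} unless they correspond to consecutive edges of a path in $F$. Between the letters of an edge ending at $j$ and an edge starting at $i$, there are $N+2^j-2^i$ zeros. This number is $N$ if $i=j$, and otherwise it determines both $i$ and $j$. The number of zeros next to one of the further letters likewise determines the adjacent vertex. Hence, a point of $\X(C)$ determines the positions of its breaks and the vertices at them.

Since $F$ is right-resolving and left-closing, a path is determined by its label and source, and a left-infinite path is determined by its label and range. Thus, a point with at least one break has only one presentation in the loop graph. In particular, $C$ is a code. The points without breaks are obtained from the points of $Y_0$ by inserting $0^N$ between letters, and their presentations correspond to the presentations in $F$. Hence, the multiplicity set of the loop graph is a proper subshift, and the restriction of the covering map to it has the given type.

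The edge shift of the loop graph is flow equivalent to the full $n$-shift. By Theorem \ref{thm_extension}, the flow equivalence of the multiplicity sets extends to a flow equivalence from this edge shift to that of the Fischer cover of $Y$. The extension matches the fibres of the two suspended covering maps, since all non-trivial fibres lie in the multiplicity sets. It therefore descends to a flow equivalence from $\X(C)$ to $Y$.
\end{proof}

\section{The shift equivalence problem for codes}\label{sec_williams}

For cyclic codes, the zeta function is a complete invariant of conjugacy. Theorem \ref{thm_finite} and Corollary \ref{cor_flow} might suggest that this holds for all codes generating SFTs, and the purpose of this section is to prove that it does not. The obstruction and the overall strategy are those of Kim and Roush \cite{KR}, building on their work with Wagoner \cite{KRW}. Their example requires explicit generators of a unit group, and here this computation is replaced by a congruence modulo $4$.

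\subsection{Two codes}

For letters $a$, $b$, and $c$, define
\[
x=1-a+a^2+ac,\qquad z_1=1+a,\qquad z_2=1+a+c,\qquad y=z_1b .
\]
Although $x$ has a negative coefficient, both of the following are sets of words:
\[
g=xz_1=1+ac+a^3+aca,\qquad xz_2=1+c+a^3+aca+a^2c+ac^2 .
\]
Choose lists $F_1$ and $F_2$ written in new letters, each used only once in total, with
\[
F_1(t)=t^3+t^5+2t^7+t^8,\qquad F_2(t)=t^3+4t^4+4t^6 .
\]
Put
\[
E=z_1bgba+z_1F_1+z_2F_2,\qquad K=1-E-yx,\qquad C=1-(1+yx)K .
\]
Then $xE=gbgba+gF_1+xz_2F_2$ and $xy=gb$ are sets of words, and
\[
C=ygb(x+a)+z_1F_1+z_2F_2+y(xE)
\]
has non-negative coefficients. Let $\Gamma$ be the graph with two vertices $r,s$ and edges labelled by words according to the matrix
\[
H=\begin{pmatrix}E&y\\ xE&xy\end{pmatrix}=\begin{pmatrix}1\\x\end{pmatrix}\begin{pmatrix}E&y\end{pmatrix}.
\]

\begin{lem}\label{lem_code}
$C$ is a code, $\Gamma$ presents $\X(C)$, and each point has only one presentation in $\Gamma$. In particular, $\X(C)$ is a mixing SFT.
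\end{lem}

\begin{proof}
The label of a biinfinite path consists of \emph{separators}, which are the letter $b$ and the words of $F_1\cup F_2$, with \emph{gaps} from $\{a,c\}^*$ between them. Consider the gap following an occurrence of $b$. Let $j=2$ if the next separator is in $F_2$, and let $j=1$ otherwise. The gap belongs to $az_j$ if this $b$ is the second $b$ of an edge, and it belongs to $xz_j$ in all other cases. For each $j$, the sets $az_j$ and $xz_j$ are disjoint. Hence, the label determines which occurrences of $b$ are second, and thereby also which are first in an edge containing two. Every remaining $b$ ends an edge with range $s$. The edges with range $r$ end one letter after a second $b$ or at the end of a word from $F_1\cup F_2$. The entries of $H$ are sets, so the path is determined. Thus, $\Gamma$ presents an irreducible SFT, and it is mixing since it contains $b^\infty$.

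Fix $f\in F_1$. The factorisation of $H$ gives
\[
(\Id-H)^{-1}\begin{pmatrix}1\\x\end{pmatrix}=\begin{pmatrix}1\\x\end{pmatrix}K^{-1},
\]
so $K^{-1}z_1f$ is the sum of the labels of the paths from $r$ to $r$ whose label ends in $f$. By the uniqueness proved above, its coefficients are $0$ and $1$. On the other hand,
\[
K^{-1}z_1f=(1-C)^{-1}(z_1+yg)f ,
\]
and $z_1+yg$ is non-negative with constant term $1$. Hence, $(1-C)^{-1}$ has coefficients $0$ and $1$, so $C$ is a code, and every word of $C^*$ can be read in $\Gamma$. Conversely, a word read in $\Gamma$ occurs arbitrarily far from the end of some word in $K^{-1}z_1f$, so it is a factor of $C^*$.
\end{proof}

Replacing every letter by $t$ gives
\begin{align*}
E(t)&=3t^3+8t^4+10t^5+8t^6+12t^7+3t^8+t^9,\\
p(t)=K(t)&=1-t-4t^3-10t^4-10t^5-8t^6-12t^7-3t^8-t^9 .
\end{align*}
Let $C'$ be a list with $C'(t)=1-p(t)$ in which no letter is used twice. Then $C'$ is a code, and $\X(C')$ is the edge shift of its loop graph.

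The lengths were chosen to give $p$ two properties. First,
\begin{equation}\label{eq_mod4}
p(t)\equiv(1-t)(1+t^4)^2\pmod 4 .
\end{equation}
Second, the simple root $1/\lambda$ is the only real root of $p$. Indeed,
\begin{equation}\label{eq_negative}
p(-u)=1+u+u^3(4-10u+8u^2)+u^5(2-8u+9u^2)+u^7(3-3u+u^2)
\end{equation}
is positive for $u\geq0$, since the three quadratics have negative discriminants.

\subsection{The sign-gyration number}

A pair of integer matrices $(R,S)$ is an \emph{elementary equivalence} from $RS$ to $SR$, and $R$ induces an isomorphism $G(RS)\to G(SR)$. Define $\sgc(R,S)\in\Z/2\Z$ by
\begin{equation}\label{eq_sgc}
\sgc(R,S)=\sum_{\substack{i<j\\k>l}}R_{ik}S_{ki}R_{jl}S_{lj}
+\sum_{\substack{i<j\\k\geq l}}R_{ik}S_{kj}R_{jl}S_{li}
+\sum_{i,k}\frac{R_{ik}(R_{ik}-1)}2S_{ki}^2 .
\end{equation}
This depends only on $R$ and $S$ modulo $4$. A \emph{chain} is a sequence of elementary equivalences, each traversed in either direction. It induces an isomorphism of dimension modules, and its $\sgc$ is the sum over the steps.

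\begin{thm}[{Kim, Roush, and Wagoner; see \cite[Sections 4--6]{KR}}]\label{thm_krw}
Two chains of integer matrices from $A$ to $B$ which induce the same isomorphism $G(A)\to G(B)$ have the same value of $\sgc$.
\end{thm}

If $R$ and $S$ are non-negative, then a point of $\X_{RS}$ is a sequence of alternating $R$-edges and $S$-edges, and regrouping these defines an \emph{elementary conjugacy} onto $\X_{SR}$. By Williams' theorem, every conjugacy of edge shifts is a composition of such maps and their inverses, so it gives a chain. The induced isomorphism has the following description \cite[Section 7.5]{LM}: The basis vector of a vertex $i$ is represented by the set of all continuations of a left-ray ending at $i$, and the conjugacy acts on such sets by taking images.

If $\tr A=1$, then each orbit of length $2$ in $\X_A$ visits two different vertices. Call the point which is at the smaller vertex at time $0$ the \emph{base point}. For a conjugacy $\varphi$ between two such edge shifts, let $\gy(\varphi)\in\Z/2\Z$ count the base points which are not mapped to base points. This number is additive under composition. The following special case of a formula from \cite{KRW} is proved in order to fix the conventions.

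\begin{lem}\label{lem_gy}
If a chain of non-negative matrices defines a conjugacy $\varphi$ between edge shifts with exactly one fixed point, then its $\sgc$ is $\gy(\varphi)$.
\end{lem}

\begin{proof}
It is sufficient to consider one step. Since $\sum R_{ik}S_{ki}=1$, the first and third sums in Equation \ref{eq_sgc} vanish, and so do the terms with $k=l$ in the second. The base points in $\X_{RS}$ correspond to the closed walks $i\to k\to j\to l\to i$ with $i<j$. The image of such a point is at $k$ at time $0$, so it fails to be a base point precisely when $k>l$.
\end{proof}

\subsection{A chain with non-zero value}

The idea is to replace the coefficient $-1$ in $x$ by $3$. This is invisible modulo $4$, and it turns an algebraic equivalence into a conjugacy whose gyration can be read off.

From here on, $E$ and $y$ denote $E(t)$ and $t+t^2$. For a variable $\theta$, put
\[
x_\theta=1+\theta t+2t^2,\qquad
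H_\theta=\begin{pmatrix}E&y\\x_\theta E&x_\theta y\end{pmatrix},\qquad
p_\theta=1-E-x_\theta y .
\]
Then $p_{-1}=p$, and $p_\theta$ has constant term $1$ and leading term $-t^9$. Let $V$ be the $\Z[\theta]$-module of pairs of polynomials with ordered basis
\[
(1,0),(t,0),\ldots,(t^{10},0),(0,1),(0,t),(0,t^2),(0,t^3).
\]
Let $A_\theta$ be the matrix of the endomorphism
\[
\tau(v)=t^{-1}\bigl(v-v(0)(\Id-H_\theta)\bigr)
\]
of $V$. Let $B_\theta$ be the matrix of multiplication by $t^{-1}$ on $\Z[\theta][t]/(p_\theta)$ in the basis $1,t,\ldots,t^8$.

For $\theta\in\{-1,3\}$, both matrices are primitive with trace $1$. In the graph of $A_\theta$, every vertex other than $r=(1,0)$ and $s=(0,1)$ emits a single edge, which lowers the exponent. Hence, $H_\theta$ counts the first return paths to $\{r,s\}$ by length. Similarly, $1-p_\theta$ counts the first return paths to the vertex $1$ in the graph of $B_\theta$. By Lemma \ref{lem_code}, $\X(C)$ is conjugate to $\X_{A_{-1}}$, and $\X(C')$ is conjugate to $\X_{B_{-1}}$.

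\begin{lem}\label{lem_chain}
There is a chain of integer matrices from $A_{-1}$ to $B_{-1}$ with $\sgc=1$ whose induced isomorphism maps $(1,0)$ to $1$.
\end{lem}

\begin{proof}
Define $\omega\colon V\to\Z[\theta][t]/(p_\theta)$ by $\omega(f,h)=f+hx_\theta$. This map intertwines $\tau$ with multiplication by $t^{-1}$, since $(\Id-H_\theta)(1,x_\theta)^{\mathrm T}=p_\theta(1,x_\theta)^{\mathrm T}$. The six vectors
\[
\kappa_j=t^j(1-E,-y)\quad(j=0,1),\qquad \gamma_j=t^j(-x_\theta,1)\quad(0\leq j\leq3)
\]
form a basis of $\ker\omega$, and together with $(1,0),\ldots,(t^8,0)$ they form a basis of $V$. A direct computation gives
\[
\tau\kappa_0=0,\qquad\tau\kappa_1=\kappa_0,\qquad
\tau\gamma_0=-\theta\kappa_0-2\kappa_1,\qquad\tau\gamma_j=\gamma_{j-1}\quad(j\geq1).
\]
Divide $V$ successively by $\kappa_0,\kappa_1,\gamma_0,\ldots,\gamma_3$. At each step, $\tau$ annihilates the vector being removed, so it factors as the quotient map $R$ followed by a map $S$. This gives a chain of six elementary equivalences over $\Z[\theta]$ from $A_\theta$ to $B_\theta$. For each integer $\theta$, it induces $\omega$, which is the unique isomorphism mapping $(1,0)$ to the generator $1$. Its $\sgc$ depends only on $\theta$ modulo $4$, so it can be computed for $\theta=3$.

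For $\theta=3$, consider a graph with vertices $r$, $s$, and $o$ whose edges have lengths. The edges $o\to r$, $o\to s$, $r\to o$, and $s\to o$ are counted by length by $E$, $y$, $1$, and $x_3$, respectively. Some edges have length $0$, but every circuit has positive length. Lay out a biinfinite path along $\Z$. Cutting it at the visits to $\{r,s\}$ gives a point of $\X_{A_3}$, and cutting it at the visits to $o$ gives a point of $\X_{B_3}$. This defines a conjugacy $\varphi$.

A visit to $r$ is always followed by a simultaneous visit to $o$. Hence, $\varphi$ maps the continuations of a left-ray ending at $(1,0)$ onto the continuations of a left-ray ending at $1$, so $\varphi$ induces $\omega$. By Theorem \ref{thm_krw} and Lemma \ref{lem_gy}, the chain has $\sgc=\gy(\varphi)$.

There are four orbits of length $2$, all given by circuits $o\to s\to o$. Their base points are at $s$ in $\X_{A_3}$ and at $o$ in $\X_{B_3}$. For three of them, the edge from $s$ to $o$ has length $1$, and for the last one, it has length $0$. Hence, $\gy(\varphi)=3\equiv1\pmod2$.
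\end{proof}

\subsection{Automorphisms of the dimension module}

The dimension module of $B_{-1}$ is the ring $\Z[t]/(p)$, so its automorphisms are multiplications by units. A unit $\xi$ is induced by the elementary equivalence in which $R$ and $S$ are multiplication by $\xi$ and $\xi^{-1}t^{-1}$. Denote its value by $\sgc(\xi)$.

\begin{lem}\label{lem_units}
If $\xi$ is a unit of $\Z[t]/(p)$ with $\xi(1/\lambda)>0$, then $\sgc(\xi)=0$.
\end{lem}

\begin{proof}
A change of basis is given by an elementary equivalence, and traversing it in both directions contributes $0$. By Theorem \ref{thm_krw}, $\sgc(\xi)$ can therefore be computed in any basis. Put $q=1+t^4$, and use
\[
1,\ t,\ t^2,\ t^3,\qquad q,\ tq,\ t^2q,\ t^3q,\qquad q^2 .
\]
By Equation \ref{eq_mod4}, the last five vectors and the last vector span ideals modulo $4$, and the first two of the resulting quotients are both $(\Z/4\Z)[t]/(q)$. Hence, $R$ and $S$ are block upper triangular modulo $4$, with diagonal blocks $R_1,R_1,(\alpha)$ and $S_1,S_1,(\beta)$, where $\alpha$ and $\beta$ are odd.

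In a non-zero term of Equation \ref{eq_sgc}, all indices belong to the same block. For the second and third sums, this holds because the indices lie on a closed walk. For the first, $i$ and $k$ share a block, and so do $j$ and $l$, while $i<j$ and $k>l$. The two equal blocks cancel, so
\[
\sgc(\xi)\equiv\alpha(\alpha-1)/2\pmod2 .
\]
Now $\det R=\pm1$ is the product of the values of $\xi$ at the roots of $p$. Since $1/\lambda$ is the only real root, $\det R=1$. Thus, $1\equiv\alpha(\det R_1)^2\equiv\alpha\pmod4$, and $\sgc(\xi)=0$.
\end{proof}

\begin{thm}\label{thm_williams}
The uniquely decipherable renewal systems $\X(C)$ and $\X(C')$ are shift equivalent mixing SFTs, and they are not conjugate.
\end{thm}

\begin{proof}
By Lemma \ref{lem_chain}, the primitive matrices $A_{-1}$ and $B_{-1}$ have isomorphic dimension modules, so they are shift equivalent. Assume that there is a conjugacy from $\X_{A_{-1}}$ to $\X_{B_{-1}}$. These shifts have one fixed point and no orbit of length $2$, so the corresponding chain has $\sgc=0$ by Lemma \ref{lem_gy}. The induced isomorphism preserves the positive cones, so it maps the generator $(1,0)$ to a unit $\xi$ with $\xi(1/\lambda)>0$. The same isomorphism is induced by the chain from Lemma \ref{lem_chain} followed by multiplication by $\xi$, and this chain has $\sgc=1$ by Lemma \ref{lem_units}. This contradicts Theorem \ref{thm_krw}.
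\end{proof}

\begin{remark}
For $k\geq1$, add $4k$ words of length $5$ to $F_1$ and $4k$ words of length $6$ to $F_2$. This preserves Equation \ref{eq_mod4} and adds the non-negative term $4ku^5(1-2u+2u^2)$ to Equation \ref{eq_negative}. The proof is otherwise unchanged, so there are such pairs at infinitely many entropies.
\end{remark}

\section{Perspectives}

The flow classes of finite type that contain uniquely decipherable renewal systems have been determined completely, but the same has not been achieved for conjugacy classes. Example \ref{ex_triangle} shows that a cyclic dimension module and a single positive eigenvalue are not sufficient. Theorem \ref{thm_finite} leaves finitely many candidates in each class, and conjugacy of mixing SFTs has recently been shown to be decidable \cite{Dec}. What is missing is a way to decide whether a given SFT is \emph{equal} to $\X(C)$ for a finite code. Theorem \ref{thm_factor} bounds the degree of $K$, but it gives no bound on $P$ and $Q$.

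The number $n_0$ in Theorem \ref{thm_aft} has not been optimised. It would be interesting to know how complicated the multiplicity set of a uniquely decipherable renewal system can be when the Bowen-Franks group of the Fischer cover is given, and to find an analogue of the theorem for sofic shifts that are not AFT.

\begin{thebibliography}{99}

\bibitem{BP} M.-P. B\'eal and D. Perrin. Codes and sofic constraints. \emph{Theoret. Comput. Sci.}, 340:381--393, 2005.

\bibitem{BCE} M. Boyle, T. M. Carlsen, and S. Eilers. Flow equivalence of sofic shifts. \emph{Israel J. Math.}, 225:111--146, 2018. arXiv:1511.03481.

\bibitem{Cohn} P. M. Cohn. \emph{Free Ideal Rings and Localization in General Rings}. Cambridge University Press, 2006.

\bibitem{Dec} \emph{Conjugacy for mixing subshifts of finite type is decidable}. Preprint, arXiv:2612.45226.

\bibitem{Fr} J. Franks. Flow equivalence of subshifts of finite type. \emph{Ergodic Theory Dynam. Systems}, 4:53--66, 1984.

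\bibitem{GLS} J. Goldberger, D. Lind, and M. Smorodinsky. The entropies of renewal systems. \emph{Israel J. Math.}, 75:49--64, 1991.

\bibitem{HS} S. Hong and S. Shin. Cyclic renewal systems. \emph{Theoret. Comput. Sci.}, 410:2675--2684, 2009.

\bibitem{J12} R. Johansen. \emph{On Flow Equivalence of Sofic Shifts}. PhD thesis, University of Copenhagen, 2011. arXiv:1210.3048.

\bibitem{J13} R. Johansen. Is every irreducible shift of finite type flow equivalent to a renewal system? arXiv:1304.0888, 2013.

\bibitem{KR} K. H. Kim and F. W. Roush. The Williams conjecture is false for irreducible subshifts. \emph{Ann. of Math.}, 149:545--558, 1999. arXiv:math/9907095.

\bibitem{KRW} K. H. Kim, F. W. Roush, and J. B. Wagoner. Automorphisms of the dimension group and gyration numbers. \emph{J. Amer. Math. Soc.}, 5:191--212, 1992.

\bibitem{KMT} B. Kitchens, B. Marcus, and P. Trow. Eventual factor maps and compositions of closing maps. \emph{Ergodic Theory Dynam. Systems}, 11:85--113, 1991.

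\bibitem{Kr} W. Krieger. On sofic systems I. \emph{Israel J. Math.}, 48:305--330, 1984.

\bibitem{LM} D. Lind and B. Marcus. \emph{An Introduction to Symbolic Dynamics and Coding}. Cambridge University Press, 1995.

\bibitem{Nasu} M. Nasu. An invariant for bounded-to-one factor maps between transitive sofic subshifts. \emph{Ergodic Theory Dynam. Systems}, 5:89--105, 1985.

\bibitem{Pin} J.-E. Pin. On varieties of rational languages and variable length codes. \emph{J. Pure Appl. Algebra}, 23:169--196, 1982.

\bibitem{Res} A. Restivo. A note on renewal systems. \emph{Theoret. Comput. Sci.}, 94:367--371, 1992.

\bibitem{Reu} C. Reutenauer. Noncommutative factorization of variable-length codes. \emph{J. Pure Appl. Algebra}, 36:167--186, 1985.

\bibitem{TW} P. Trow and S. Williams. Core dimension group constraints for factors of sofic shifts. \emph{Ergodic Theory Dynam. Systems}, 13:213--224, 1993.

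\end{thebibliography}

\end{document}
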